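# Short computer-free proofs of the Ore- and Chvátal-type theorems for bootstrap percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dairyko, Ferrara, Lidický, Martin, Pfender and Uzzell proved that an $n$-vertex graph in which nonadjacent vertices have degree sum at least $n-2$ percolates from two vertices, unless it belongs to one of four infinite families or is one of eight small graphs. Their proof uses an earlier Ore-type theorem and a computer search for $n\le 11$. We give a short proof of the full theorem that uses neither and derives the eight small graphs directly. The same lemmas give a short proof of their Chvátal-type theorem, which previously needed a computer search for $n\le 12$.

## 1. Introduction

Graphs are finite and simple. In 2-neighbour bootstrap percolation, some vertices are initially active, and a vertex becomes permanently active once it has two active neighbours. A pair of vertices is *contagious* if it eventually activates the whole graph. In the usual notation, $G$ has a contagious pair exactly when $m(G,2)=2$.

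Freund, Poloczek and Reichman [2] proved that a graph on $n\ge2$ vertices has a contagious pair if all nonadjacent vertices $x,y$ satisfy $d(x)+d(y)\ge n$. The main theorem of Dairyko et al. [1] lowers this bound to $n-2$, with the following exceptions.

The family $\mathcal G_0$ consists of the disjoint unions of two nonempty cliques $X$ and $Y$. In such a graph, choose $x,x'\in X$ and $y,y'\in Y$, add the edges $xy,x'y'$, and delete the edges $xx',yy'$ if they exist. The result lies in

- $\mathcal G_1$ if $x=x'$ and $y=y'$;
- $\mathcal G_2$ if $x\ne x'$ and $y\ne y'$;
- $\mathcal G_3$ if $x=x'$ and $y\ne y'$.

Let $\theta_{a,b,c}$ consist of two vertices joined by three internally disjoint paths of lengths $a,b,c$. The *house* is a 5-cycle with one chord. The set $\mathcal X$, drawn in [1, Figure 1], consists of eight graphs:

- $C_5$, $\theta_{1,2,4}$, $\theta_{2,2,3}$ and $\theta_{1,3,3}$;
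- the graphs $F_1$ and $F_2$, obtained from $K_{2,3}$ and the house respectively by matching the three vertices of degree 2 to a new triangle;
- the two graphs formed by joining two disjoint 4-cycles by a perfect matching (the cube and the twisted cube).

**Theorem A** ([1, Theorem 2]). *Let $G$ have $n\ge2$ vertices, and suppose that $d(x)+d(y)\ge n-2$ for all distinct nonadjacent $x,y$. Then $G$ has a contagious pair or $G\in\mathcal G_0\cup\mathcal G_1\cup\mathcal G_2\cup\mathcal G_3\cup\mathcal X$.*

The same paper contains a companion result on degree sequences. A *leaf* is a vertex of degree one.

**Theorem B** ([1, Theorem 3]). *Let $G$ have degrees $d_1\le\dots\le d_n$, where $n\ge2$, and suppose that*
$$d_i\ge i+1\quad\text{or}\quad d_{n-i}\ge n-i-1\qquad\text{for all }1\le i<n/2.\tag{C}$$
*Then $G$ has a contagious pair, or $G$ is disconnected, or $G$ has exactly two leaves and is not $P_2$ or $P_3$, or $G=C_5$.*

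**Previous proofs.** The only proofs I know are those in [1]. The later papers [3, 4, 5] quote Theorem A or its consequences and study higher thresholds or other sufficient conditions. In [1], Theorem A is checked by computer for $n\le11$. For larger $n$ it is deduced from the theorem of [2] through four claims, the last of which has five parts. Theorem B is checked by computer for $n\le12$ and proved for larger $n$ through six further claims.

**What is new.** The statements are unchanged. The proofs below cover every $n$ and use no computation and no outside theorem.

The main tool is Lemma 3, which bounds the degree sum of any two vertices outside a largest set activated by a pair. For nonadjacent vertices the bound is $n-2$, exactly the lower bound assumed in Theorem A. So every such nonadjacent pair attains equality, and this makes the graph rigid. That observation replaces the appeal to [2]. A three-way case split then produces the remaining small exceptions together with the infinite families. Theorem B needs only one more inequality, Lemma 4.

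**Credit.** From [1] I take the choice of a largest activated set, its partition in Step 4, the size comparison in Case 3, and the argument for Lemma 2. Lemma 3 extends the common-neighbour count in [1, Claim 15], used there only for high-degree vertices in Theorem B. Lemma 4 generalises the two-leaves argument in [1, Claim 11]. Numbering refers to the arXiv version.

## 2. Largest spans

We say that $x$ *misses* $y$ if they are distinct and nonadjacent. We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$. A chain such as $a,b\to c\to S$ means that, starting from $a,b$, we can activate $c$ and then all of $S$. Some listed vertices may already be active.

In this section, $G$ is a connected graph on $n\ge2$ vertices with no contagious pair. This forces $n\ge4$.

A *span* is the set of all vertices eventually activated by some pair. Let $I$ be any span of largest size, and put
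$$k=|I|,\qquad U=V(G)\setminus I,\qquad \ell=|U|=n-k\ge1.$$
We use two facts throughout.

- **(P1)** No pair activates more than $k$ vertices. Hence any set of $k$ vertices activated by a pair is itself a largest span.
- **(P2)** A vertex outside a span has at most one neighbour in it. In particular, $d(u)\le\ell$ for every $u\in U$.

**Lemma 1.** *If $k\le3$, then $G$ has no triangle and no 4-cycle.*

*Proof.* Two opposite vertices of a 4-cycle activate all four. A triangle $abc$ has an edge leaving it, say $az$, and then $z,b\to a\to c$. ∎

Call a vertex of a span *full* if it is adjacent to all other vertices of that span.

**Lemma 2.** *A largest span has at most one full vertex.*

*Proof.* Take an edge $vu$ with $v\in I$ and $u\in U$. Suppose that $a,b$ are distinct full vertices of $I$, named so that $a\ne v$. Then $a,u\to v\to b\to I$, contrary to (P1). ∎

**Lemma 3.** *Let $u,u'\in U$ be distinct, and let $J$ consist of $u$, $u'$ and their common neighbours in $U$. Then*
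$$d(u)+d(u')\le\begin{cases}n-2&\text{if $u,u'$ are nonadjacent,}\\ n-1&\text{if $u,u'$ are adjacent.}\end{cases}$$
*If equality holds, then both $u$ and $u'$ have a neighbour in $I$, and every other vertex of $U$ is adjacent to at least one of them. In the nonadjacent case, equality also implies that $J$ is a largest span.*

*Proof.* Let $t\le2$ be the number of edges from $\{u,u'\}$ to $I$. Let $r$ be the number of vertices of $U$ missing both $u$ and $u'$. Since $u,u'\to J$, we have $|J|\le k$. If $u,u'$ are nonadjacent, then
$$d(u)+d(u')=(\ell-2-r)+(|J|-2)+t\le n-2,$$
and equality forces $r=0$, $t=2$ and $|J|=k$.

If they are adjacent, their degree sum is $\ell+|J|+t-r-2$. This is at most $n-2$ when $t=0$. Otherwise, say $u$ has a neighbour $x\in I$. Then $x,u'\to u\to J$, so $|J|\le k-1$. The sum is therefore at most $n-1$, and equality forces $r=0$ and $t=2$. ∎

## 3. Proof of Theorem A

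Suppose that $G$ satisfies the degree condition and has no contagious pair. We show that $G$ is one of the listed exceptions.

If $G$ is disconnected, let $X$ be a component and $Y$ the rest. For all $x\in X$ and $y\in Y$,
$$n-2\le d(x)+d(y)\le(|X|-1)+(|Y|-1)=n-2.$$
So $X$ and $Y$ are cliques and $G\in\mathcal G_0$. Now assume that $G$ is connected, and use the notation of Section 2.

### Step 1. We may assume that $k\ge4$.

Otherwise, by Lemma 1, $G$ has no cycle of length less than 5. If $G$ is a tree, two of its leaves give $2\ge n-2$. So $G$ is $P_4\in\mathcal G_1$ or $K_{1,3}\in\mathcal G_3$.

If $G$ is not a tree, take a shortest cycle $C$, which is induced. A vertex $z$ outside $C$ would have at most one neighbour on $C$, so it would miss four consecutive vertices $c_1,c_2,c_3,c_4$. Then $z$ and $c_1$ would both miss $c_3,c_4$ and have at most one common neighbour, giving $d(z)+d(c_1)\le n-3$. Hence $G=C$ and $4\ge n-2$. So $G$ is $C_5\in\mathcal X$ or $C_6\in\mathcal G_2$.

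### Step 2. We may assume that the complement of every largest span is a clique.

By the degree condition, every nonadjacent pair in $U$ attains equality in Lemma 3. Suppose that $u,u'$ is such a pair. Let $J$ be the largest span given by the lemma, and let $x\in I$ be adjacent to $u$.

The set $J\setminus\{u,u'\}$ has $k-2\ge2$ vertices. Any two of them, $w$ and $w'$, are nonadjacent, since otherwise
$$x,w\to u\to w'\to u'\to J$$
activates $k+1$ vertices. So $w,w'$ also attain equality, and every other vertex of $U$ is adjacent to one of them. It follows that $J=\{u,w,u',w'\}$ induces a 4-cycle.

A vertex of $U\setminus J$ would have a neighbour in each of $\{u,u'\}$ and $\{w,w'\}$, contrary to (P2). Thus $U=J$ and $n=8$. Every vertex of $U$ has a neighbour in $I$. By (P2), applied to both $I$ and $J$, the edges between $I$ and $U$ form a perfect matching.

The vertices of $U$ have degree 3, so those of $I$ have degree at least 3. Hence $G[I]$ is $K_4$ minus a matching, and Lemma 2 forces it to be a 4-cycle. Therefore $G$ is the cube or the twisted cube.

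### Step 3. We have $k\ge\ell+2$.

Let $A$ be the set of vertices of $I$ that have a neighbour in $U$. Then $1\le|A|\le\ell$.

Suppose that $k\le\ell+1$, so that $\ell\ge3$. Take any $v\in A$, a neighbour $u\in U$ of $v$, and $u'\in U-u$. Then $v,u'\to u\to U$, so $U+v$ is a largest span. By Step 2, $I-v$ is a clique. By Lemma 2, applied to $U+v$ and to $I$, the vertex $v$ has at most one neighbour in each of the cliques $U$ and $I-v$.

This holds for every $v\in A$. But each vertex of the clique $I-v$ has at least $k-2\ge2$ neighbours in $I$, so $A=\{v\}$. Now $v$ and a vertex of $U$ that it misses have degree sum at most $2+(\ell-1)<n-2$, a contradiction.

### Step 4. Identifying the graph.

Put $B=I\setminus A$. Step 3 and $|A|\le\ell$ give:

**(a)** $|B|\ge2$. If $|B|=2$, then $|A|=\ell$ and the edges between $A$ and $U$ form a perfect matching.

The degree condition and (P2) give:

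**(b)** A vertex of $I$ that misses some vertex of $U$ has degree at least $k-2$. In particular, each vertex of $B$ misses at most one vertex of $I$.

By Lemma 2, some vertex of $B$ has degree at most $k-2$. So all vertices of $U$ have degree $\ell$, and therefore:

**(c)** Each vertex of $U$ has exactly one neighbour in $A$.

**Case 1: $B$ contains nonadjacent vertices $w,w'$.**

By (b), both are adjacent to all the rest of $I$. Let $v\in A$ have a neighbour $u\in U$. If $v$ had a third neighbour $z\in I$, then $u,z\to v\to\{w,w'\}\to I$, contrary to (P1). So the neighbours in $I$ of each vertex of $A$ are exactly $w$ and $w'$.

If $A=\{v\}$, then $U+v$ is a clique by (c). The vertices of $B\setminus\{w,w'\}$ miss $v$, so by (b), $ww'$ is the only non-edge in $B$. Thus $G\in\mathcal G_3$.

If $|A|\ge2$, then (b) forces $B=\{w,w'\}$. By (a), $G$ is $K_{2,\ell}$ with its side $A$ matched to the clique $U$. The vertices of $A$ have degree 3, so (b) gives $\ell=k-2\le3$. Thus $G$ is $\theta_{2,2,3}$ or $F_1$.

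**Case 2: $B$ is a clique, and no vertex of $A$ has two neighbours in $B$.**

If $A=\{v\}$, exactly one edge joins the cliques $U+v$ and $B$, so $G\in\mathcal G_1$.

Otherwise, counting the edges between $A$ and $B$ gives $|B|(|A|-1)\le|A|$. Hence $|A|=|B|=2$, and these edges form a perfect matching. By (a), $G$ is $\theta_{1,3,3}$ or $C_6$, according as the two vertices of $A$ are adjacent or not.

**Case 3: $B$ is a clique, and some $v\in A$ has two neighbours $w,w'\in B$.**

Let $u\in U$ be adjacent to $v$, and let $K$ be the span of $u,w$. Since $u,w\to v\to w'\to B$, we have $K\supseteq B+v+u$.

If $K$ contained a second vertex of $U$, it would contain all of $U$, giving $|K|\ge\ell+|B|+1>k$. Nor can $K$ contain a second vertex of $A$, because that vertex and $u$ would activate a second vertex of $U$. So $K=B+v+u$, and $|K|\le k$ gives $|A|\ge2$.

By (P2) for $K$, the only neighbour of $v$ in $U$ is $u$, and each vertex of $A-v$ has at most one neighbour in $B+v$.

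*Suppose that $|A|\ge3$.* Counting the edges between $B$ and $A-v$ gives $|B|(|A|-2)\le|A|-1$. So $|A|=3$, $|B|=2$, and these edges form a perfect matching. By (a), $A$ is matched to the triangle $U$. The two vertices of $A-v$ miss $v$ and have degree at least 3 by (b), so they are adjacent. Thus $G[I]$ is the house and $G=F_2$.

*Suppose that $A=\{v,v'\}$.* Put $X=B+v$ and $Y=U+v'$. By (c), $uv'$ is the only non-edge in $Y$. By Step 3 and (b),
$$\ell\le k-2\le d(v')\le(\ell-1)+1.$$
So $k=\ell+2$, and $v'$ has exactly one neighbour $z\in X$. The edges between $X$ and $Y$ are $vu$ and $zv'$. The vertices of $B-z$ miss $v'$, so by (b) they are adjacent to $v$. Hence $G\in\mathcal G_3$ if $z=v$, and $G\in\mathcal G_2$ if $z$ misses $v$.

Finally, let $z$ be adjacent to $v$. If $\ell\ge3$, then for $u'\in U-u$ we have
$$z,u'\to v'\to U-u\to u\to v,$$
which activates $\ell+3>k$ vertices. So $\ell=2$, $X$ is a triangle, and $G=\theta_{1,2,4}$.

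This proves Theorem A. ∎

## 4. Proof of Theorem B

Let $G$ be connected, satisfy (C), and have no contagious pair. We use the notation of Section 2, and recall that $n\ge4$.

If $G$ has a leaf, then (C) with $i=1$ gives two vertices of degree at least $n-2$. Each of these misses at most one vertex, and every leaf misses one of them. So there are at most two leaves. We may therefore assume that $G$ has at most one leaf, and we must prove that $G=C_5$.

**Lemma 4.** *Suppose that $k\ge4$ and that $G$ has at most one leaf. Let $S\subseteq I$ consist of at least two vertices, each of degree at least $D$, where $D\ge k-1$ is an integer. Then $|S|(D-k+2)\le\ell$.*

*Proof.* Each vertex of $S$ has at least $D-k+2\ge1$ neighbours in $U$, except that a full vertex may have one fewer. There is at most one full vertex, and there are at most $\ell$ edges between $I$ and $U$. So if the inequality fails, all these bounds are tight. That is, $S$ contains a full vertex $a$, every other vertex of $S$ has exactly $k-2$ neighbours in $I$, and every vertex of $U$ has a neighbour in $S$.

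Take $v\in S-a$, a neighbour $u\in U$ of $v$, and the unique $z\in I$ missed by $v$. Then $a,u\to v\to I-z$, so $K=I-z+u$ is a largest span.

By (P2) for $K$, the only neighbour of $z$ in $I$ is $a$. Since $k-2\ge2$, we get $z\notin S$. So $z$ has no neighbour in $U$ and is a leaf. Every vertex of $U-u$ already has a neighbour in $S\subseteq K$, so it misses $u$. Thus $u$ is a second leaf, a contradiction. ∎

Put $h=\lfloor n/2\rfloor$, and call a vertex *heavy* if its degree is at least $h$. For $i=n-h-1$, either alternative in (C) gives $d_{h+1}\ge h$. So there are at least $n-h$ heavy vertices.

**Suppose first that $k\le3$.** Since $G$ has at most one leaf, it contains a cycle. By Lemma 1 all cycles have length at least 5, so $n\ge5$.

Take three heavy vertices. Their neighbourhoods overlap in at most one vertex for each nonadjacent pair, and not at all for an adjacent pair. If the three vertices induce $0$, $1$ or $2$ edges, then the union of their neighbourhoods omits $3$, $1$ or $0$ of them, respectively. Their degree sum is thus at most $(n-3)+3$, $(n-1)+2$ or $n+1$. Hence $3h\le n+1\le2h+2$, so $n=5$ and $G=C_5$.

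**Now let $k\ge4$.** We obtain a contradiction in each of three cases.

**Case 1: $k\ge\ell+2$.** By (P2), $d_\ell\le\ell$. So (C) gives $\ell+1$ vertices of degree at least $k-1>\ell$. They all lie in $I$, contrary to Lemma 4 with $D=k-1$.

**Case 2: $k=\ell+1$.** Here $n=2\ell+1$ and $h=\ell\ge3$. Apply (C) with $i=\ell-1$. Its second alternative would give $\ell$ vertices of degree at least $k$, all in $I$, contrary to Lemma 4. So $d_{\ell-1}\ge\ell$, and there are at least $\ell+3$ heavy vertices. By Lemma 4, at most $\ell$ of them lie in $I$. Hence the set $H$ of heavy vertices in $U$ has size at least 3.

Each $u\in H$ is adjacent to all of $U-u$ and to one vertex $x_u\in I$. For distinct $u,u'\in H$ we have $x_u,u'\to u\to U$, so $U+x_u$ is a largest span. Lemma 2 gives $x_{u'}\ne x_u$, and (P2) shows that $u'$ is the only neighbour of $x_{u'}$ in this span.

The vertices $x_u$ are therefore distinct and pairwise nonadjacent, and each has one neighbour in $U$. Their degrees are at most $(k-3)+1<h$, so none is heavy. Thus $G$ has at most $|H|+(k-|H|)=\ell+1$ heavy vertices, a contradiction.

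**Case 3: $k\le\ell$.** Here $h\ge k\ge4$. If $n$ is even, Lemma 3 allows at most one heavy vertex in $U$.

If $n$ is odd, it allows at most two. Indeed, three heavy vertices $u,u',u''\in U$ would be pairwise adjacent, with each pair attaining equality. Then $u$ would have a neighbour $x\in I$, and every other vertex of $U$ would be adjacent to at least two of the three. So $x,u'\to u\to u''\to U$ would activate $\ell+1>k$ vertices.

For either parity, $I$ contains at least $h-1$ heavy vertices. Lemma 4 gives
$$(h-k)+2(h-1)\le(h-1)(h-k+2)\le\ell\le2h+1-k.$$
Hence $h\le3$, a contradiction. This proves Theorem B. ∎
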